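\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assump}[theo]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ball}{\mathsf B}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[The stability criterion for high-frequency oscillations]
{An elementary proof of the stability criterion for high-frequency oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Texier found a criterion that decides the stability of large WKB
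solutions to semilinear hyperbolic systems. We give a short proof which uses
no pseudo-differential calculus. In the unstable case, finite speed of
propagation reduces the problem to WKB solutions of constant amplitude, which
are handled by Fourier multipliers in the Wiener algebra. This also improves
the existence time, and brings the amplification exponent down to zero. In the
stable case, a symmetrizer is obtained by averaging. The original statement
needs a few amendments, whose necessity we discuss by means of examples.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the semilinear symmetric hyperbolic systems
\begin{equation}\label{eq}
 Lu=\frac1{\sqrt\e}B(u,u),\qquad
 L:=\partial_t+\frac1\e A_0+\sum_{1\le j\le d}A_j\partial_{x_j},
\end{equation}
where $x\in\R^d$, $u\in\R^N$, the map $B$ is real bilinear, and $\e\to0$.
We are given an approximate solution $u_a$ of size $O(1)$, which oscillates
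with the phase
\[
 \theta:=(k\cdot x-\omega t)/\e
\]
and has a slowly varying amplitude $g(t,x)$. An energy estimate controls
perturbations of $u_a$ only for times $O(\sqrt\e)$. According to the main
theorem of Lu and Texier \cite[\S2.1]{LT}, what happens later is decided by a
scalar function $\Gamma$ on the set of resonant frequencies. If $\Gamma$ is
negative, small perturbations remain small for times $O(1)$. If $\Gamma$ takes
a value outside $(-\infty,0]$, some perturbations of size $\e^K$ are amplified
in time $O(\sqrt\e|\ln\e|)$.

\smallskip
\emph{Our purpose is to prove this theorem with Fourier multipliers, finite
speed of propagation and Gronwall's lemma.}

\subsection{Background}

Joly, M\'etivier and Rauch \cite{JMR2} introduced transparency conditions,
under which a change of variables removes the large linear source. They also
proved linear instability results for constant amplitudes. The main difficulty
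in \cite{LT} is that the amplitude varies. There the equations are localized
in space and frequency, and their solution operator is approximated to high
order by a para-differential operator, following Texier \cite{T}. The
$\xi$-derivatives of its symbol are singular in $\e$, which calls for a special
$L^2$ bound of H\"ormander. Sup norms are then controlled by two further
arguments, neither of which reaches the natural existence time.

The later instability proofs that we know, by Lu \cite{Lu} for higher harmonics
and by Pan \cite{P} for intersecting resonances, use the same representation of
the solution operator. Lu and Zhang \cite{LZ} prove stability in a degenerate
case that the criterion does not cover.

\subsection{The argument}

There are three observations.

\smallskip
\emph{The amplitude can be frozen.} In time $\sqrt\e|\ln\e|$, signals travel
much less than $\e^\beta$, if $0<\beta<1/2$. Near a given point we may
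therefore replace $g$ by a function that is within $O(\e^{\beta/2})$ of a
constant, in the norm of the Wiener algebra. An error of this size is harmless
over such times. All estimates take place in this one algebra, and they give
pointwise bounds with the sharp rate of growth. The unstable solution is
compared with an explicit sum of two plane waves.

\smallskip
\emph{The normal form is an exact identity.} Since $L$ is a differential
operator, its commutator with $g$ is a multiplication. If the system is not
diagonalized first, no symbolic calculus is needed, and the multipliers in the
change of variables need only be bounded.

\smallskip
\emph{The distance to the resonance plays no role in the bounds.} We average
the Euclidean scalar product along the flow of the interaction matrix,
symmetrically in time. The two interacting modes are then orthogonal, so the
large detuning between them drops out of the estimates. This gives both the
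growth bound and the symmetrizer.

\subsection{On related work}

The normal form goes back to Shatah \cite{Sh} and to \cite{JMR2}. The reduction
to two interacting modes, and the idea of symmetrizing them in the stable case,
are those of \cite{LT}. Wiener algebras were brought into geometric optics in
\cite{JMR1}; see also \cite{CL,CDS}. They appear in \cite[\S3.1.5]{LT}, where
they are used without freezing $g$ and give a rate that is not sharp.
That a function is locally almost constant in the Wiener norm is the key step
in Wiener's $1/f$ theorem \cite{W}. Localizing an instability by finite speed of
propagation is familiar from the work of Lax \cite{Lax}. Our averaged norm is
the usual Lyapunov norm of hyperbolic dynamics. The comparison of a growing
mode with a nearly sharp linear bound is a standard scheme, see for instance
\cite{GS}.

\section{Assumptions and results}

Let $D=-i\nabla_x$, and normalize the Fourier transform by
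$f=\int e^{ix\cdot\eta}\hat f(\eta)\,d\eta$. We write $H^s_\e$ for the space
$H^s(\R^d)$ with the norm
$\|f\|_{\e,s}=|(1+|\e D|^2)^{s/2}f|_{L^2}$. The \emph{Wiener algebra} $\W$
consists of the functions $f$ such that $\hat f$ is a finite measure, and
$\|f\|_\W$ is the total variation of $\hat f$. Balls are denoted by
$\ball(y,\rho)$. We extend $B$ bilinearly to $\C^N$ and put
$B(u)v=B(u,v)+B(v,u)$.

\begin{assump}[Spectral decomposition]\label{a1}
The matrix $A_0$ is real skew-symmetric, the matrices $A_1,\dots,A_d$ are real
symmetric, and
\[
 H(\xi):=A_0/i+\sum_{1\le j\le d}\xi_jA_j=\sum_{1\le j\le J}\lambda_j(\xi)\Pi_j(\xi),
\]
with smooth eigenvalues $\lambda_j$ and smooth, mutually orthogonal
eigenprojectors $\Pi_j$ whose sum is $\Id$.
\end{assump}

Thus $L=\partial_t+i\e^{-1}H(\e D)$.

\begin{assump}[WKB solution]\label{a2}
On an interval $[0,T_a]$ independent of $\e$,
\[
 Lu_a=\e^{-1/2}B(u_a,u_a)+\e^{K_a}r_a,\qquad
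 u_a=ge^{i\theta}{\bf e}+\bar ge^{-i\theta}\bar{\bf e}+\sqrt\e\,v_a\in\R^N,
\]
where ${\bf e}$ is a unit vector with $H(k){\bf e}=\omega{\bf e}$. For some
integer $s_a>d/2$, the scalar amplitude $g$, independent of $\e$, belongs to
$C^1([0,T_a],H^{s_a})$, and $v_a,r_a\in C^0([0,T_a],H^{s_a})$ are bounded in
$H^{s_a}_\e$ and in $\W$, uniformly in $(\e,t)$.
\end{assump}

We put $a=g(0,\cdot)$, $B_+=B({\bf e})$ and $B_-=B(\bar{\bf e})$. The
\emph{resonant phases} and \emph{interaction coefficients} are
\begin{gather*}
 \Phi_{ij}(\xi)=\lambda_i(\xi+k)-\omega-\lambda_j(\xi),\\
 b^+_{ij}(\xi)=\Pi_i(\xi+k)B_+\Pi_j(\xi),\qquad
 b^-_{ij}(\xi)=\Pi_j(\xi)B_-\Pi_i(\xi+k).
\end{gather*}
For $(i,j)=(1,2)$ we drop the indices, and we let $\RR=\{\Phi=0\}$ and
$\RR^h=\{|\Phi|\le h\}$.

\begin{assump}[Resonances]\label{a3}\leavevmode
\begin{itemize}
\item[(i)] The set $\RR$ is not empty, and $\RR^h$ is bounded for some $h>0$.
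\item[(ii)] For $(i,j)\ne(1,2)$, we have $|b^\pm_{ij}|\le C|\Phi_{ij}|$ on $\R^d$.
\item[(iii)] The matrices $b^\pm$ have rank at most one near $\RR$.
\end{itemize}
\end{assump}

\subsection{Main result}

Taking square roots with non-negative real part, we define
\[
 \Gamma(\xi)=\tr b^+(\xi)b^-(\xi),\qquad
 \gamma=\max_{\xi\in\RR}\re\Gamma(\xi)^{1/2},\qquad
 \gamma_a=\gamma|a|_{L^\infty}.
\]

\begin{theo}\label{main}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold.

\smallskip
$\bullet$ \emph{Instability.} Suppose that $\Gamma(\xi)\notin(-\infty,0]$ for
some $\xi\in\RR$, and that $a\not\equiv0$. There are a point $x_0$ and real
functions $\phi_\e\in C_c^\infty$, $0<\e<1$, uniformly bounded in $L^\infty$
and in each $H^s_\e$, with the following property. Let $0<K\le K_a+1/2$ and
$0<T<K/\gamma_a$. For all $\e$ less than some $\e_0>0$, the solution of
\eqref{eq} with $u(0)=u_a(0)+\e^K\phi_\e$ belongs to
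$C^0([0,T\sqrt\e|\ln\e|],H^{s_a})$. For all $\rho>0$ and all $K'>K-\gamma_aT$,
\begin{equation}\label{dev}
 \limsup_{\e\to0}\ \sup_{0\le t\le T\sqrt\e|\ln\e|}
 \e^{-K'}|(u-u_a)(t)|_{L^2(\ball(x_0,\rho))}=\infty .
\end{equation}

\smallskip
$\bullet$ \emph{Stability.} Suppose that $\Gamma(\xi)\in(-\infty,0)$ for all
$\xi\in\RR$. Let $K_a\ge(d+1)/2$ and $d/2<s\le s_a$, and suppose that
\begin{gather}
 |\im\Gamma|\le C|\Phi|\quad\text{near }\RR,\label{S1}\\
 \text{multiplication by $v_a$ is bounded on $H^s_\e$, uniformly in $(\e,t)$.}\label{S2}
\end{gather}
There are $c,C,\e_0>0$ such that, if $\e<\e_0$ and
$\|(u-u_a)(0)\|_{\e,s}\le c\,\e^{(d+1)/2}$, the solution of \eqref{eq} belongs
to $C^0([0,T_a],H^s)$ and
\begin{equation}\label{stab}
 \sup_{[0,T_a]}\|u-u_a\|_{\e,s}\le
 C\Big(\|(u-u_a)(0)\|_{\e,s}+\e^{K_a}\sup_{[0,T_a]}\|r_a\|_{\e,s}\Big).
\end{equation}
\end{theo}

\subsection{Comments}\label{comments}

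\emph{On the assumptions.} The two cases are those called ${\bf\Gamma}>0$ and
${\bf\Gamma}<0$ in \cite{LT}, as they are described there after the definition
of the index; see also \cite{P}. Assumption \ref{a3}(i) is printed in \cite{LT}
with $\RR$ in place of $\RR^h$. It is used in the form given here, since the
cut-offs of \cite[\S3.1.2]{LT} are compactly supported and equal to one on
$\RR^h$. We make no claim when only $\RR$ is bounded, and the criterion can then
fail (Appendix \ref{app1}).

\smallskip
\emph{On the unstable case.} The assertion of \cite{LT} is that, for each
$K'>K_0$, existence and \eqref{dev} hold with some $T<T_0$, where
\[
 T_0=\max\Big(\frac K{|B|_0|\hat a|_{L^1}},\frac{K-d/2}{\gamma_a}\Big),\qquad
 K_0=K-\gamma_aT_0,\qquad |B|_0=\max_\pm\max_\RR|b^\pm|.
\]
Since $\gamma\le|B|_0$ and $|a|_{L^\infty}\le|\hat a|_{L^1}$, we have
$T_0\le K/\gamma_a$. The assertion thus follows from Theorem \ref{main} by
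taking $T$ close to $T_0$. In fact we may replace $T_0$ by $K/\gamma_a$ and
$K_0$ by $0$. These values are reached in \cite[\S2.3.4]{LT} only if the
solution is known to exist and to be bounded. By \eqref{upper} below, the
threshold $K-\gamma_aT$ cannot be lowered for our data.

\smallskip
\emph{On the stable case.} Here the statement printed in \cite{LT} needs the
following amendments. The examples of the Appendix show that it is false
without any one of the first three.
\begin{itemize}
\item Condition \eqref{S1} holds if $\nabla\Phi\ne0$ on $\RR$, or if $\Gamma$ is
real. The proof in \cite[\S3.2.1]{LT} takes $\Gamma$ to be negative on a
neighborhood of $\RR$, which is stronger.
\item Condition \eqref{S2} is also used in the proof in \cite{LT}, see \S1.4
there. It holds if the $(\e\partial_x)^\alpha v_a$, $|\alpha|\le s_a$, are
uniformly bounded. It also holds for the usual correctors, which are
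trigonometric polynomials in $\theta$ with coefficients bounded in $H^{s_a}$.
\item All data $u_a(0)+\e^K\phi_\e$, with $\phi_\e$ bounded in $H^s_\e$, are
covered if $K>(d+1)/2$. For $K=(d+1)/2$, the bound on $\phi_\e$ must be small.
\item The last term in \eqref{stab} is absent from \cite{LT}. Without it, the
choice $u(0)=u_a(0)$ would force $r_a=0$. It can be dropped if $K\le K_a$ and
$\|\phi_\e\|_{\e,s}$ is bounded from below.
\end{itemize}

\section{Main proof}

We write $\lesssim$ for inequalities up to a constant independent of $\e$ and of
time, and we always take $\e$ small. We fix $\chi\in C_c^\infty(\R^d)$ with
$0\le\chi\le1$ and $\chi=1$ on $\ball(0,2)$.

\subsection{Preparation}

For a scalar function $f$, let $V_f=fe^{i\theta}B_++\bar fe^{-i\theta}B_-$.
This is a real matrix. The perturbation $\dot u=u-u_a$ solves
\begin{equation}\label{pert}
 (L-\e^{-1/2}V_g)\dot u=B(v_a)\dot u+\e^{-1/2}B(\dot u,\dot u)-\e^{K_a}r_a .
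\end{equation}

\subsubsection{Classical facts}

We use two properties of symmetric hyperbolic systems, for fixed $\e$; see
\cite{R}.
\begin{itemize}
\item \emph{Continuation.} For $s>d/2$, a datum in $H^s$ generates a unique
maximal solution $u\in C^0([0,T_*),H^s)$ of \eqref{eq}. If $T_*<\infty$, then
$u$ is unbounded on $[0,T_*)\times\R^d$.
\item \emph{Finite speed.} Let $c_0=\max_{|\xi|=1}|\sum\xi_jA_j|$. If $w$ is
continuous, solves $Lw=Gw$ in $\{0<t<t_1,\ |x-y|<\rho-c_0t\}$ for a bounded
matrix $G(t,x)$, and vanishes on the base of this cone, then $w=0$ in the cone.
\end{itemize}
For $s>d/2$, the Sobolev and Moser inequalities give, after a dilation,
\begin{equation}\label{sob}
 |w|_{L^\infty}\le\|w\|_\W\lesssim\e^{-d/2}\|w\|_{\e,s},\qquad
 \|fw\|_{\e,s}\lesssim|f|_{L^\infty}\|w\|_{\e,s}+|w|_{L^\infty}\|f\|_{\e,s}.
\end{equation}
We have $s_a\ge(d+1)/2$ and $\int\min(1,\rho|\eta|)^2|\eta|^{-d-1}d\eta=C\rho$.
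By the Cauchy--Schwarz inequality,
\begin{equation}\label{holder}
 \int\min(1,\rho|\eta|)\,|\hat f(\eta)|\,d\eta\le C\sqrt\rho\,\|f\|_{H^{s_a}},
 \qquad\rho>0 .
\end{equation}

The space $\W$ is a Banach algebra, whose norm is invariant under translations,
dilations and multiplication by $e^{ix\cdot\eta}$. Let $X$ be $\W$ or $H^s_\e$.
A bounded Borel function $m$ defines an operator $m(\e D)$ on $X$, of norm at
most $\sup|m|$. Multiplication by $e^{\pm i\theta}$ is uniformly bounded on $X$,
and
\begin{equation}\label{shift}
 m(\e D)e^{i\theta}=e^{i\theta}m(\e D+k),\qquad
 Le^{i\theta}=e^{i\theta}\big(\partial_t+i\e^{-1}(H(\e D+k)-\omega)\big).
\end{equation}
The free group $\exp(-itH(\e D)/\e)$ is isometric and strongly continuous on
$X$. So $L-G$ has a propagator on $X$ whenever $G(t)$ is a bounded, strongly
continuous family of operators. By Gronwall's lemma, \emph{a bound
$\lesssim e^{\alpha(t-t')}$ for this propagator, on $0\le t'\le t\le T_a$,
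persists when a uniformly bounded operator is added to $G$.} Here $\alpha$ may
depend on $\e$.

\subsubsection{Normal form reduction}

Let $c^\pm$ be products of $b^\pm$ by bounded scalar Borel functions, such that
\begin{equation}\label{cpm}
 |b^\pm-c^\pm|\le C|\Phi|\quad\text{on }\R^d .
\end{equation}
The resonant part of $V_f$ is the operator
\[
 \check V_f=fe^{i\theta}c^+(\e D)+\bar f\,c^-(\e D)e^{-i\theta}.
\]
We denote by $U_f(t,t')$ and $\check U_f(t,t')$ the propagators of
$L-\e^{-1/2}V_f$ and $L-\e^{-1/2}\check V_f$.

\begin{lemm}\label{nf}
Suppose that the multiplications by $f$, by $\sqrt\e\,\partial_{t,x}f$ and by
their conjugates are uniformly bounded on $X$. Then there are uniformly bounded
operators $Q(t)$, $R(t)$ on $X$ such that
\begin{equation}\label{conj}
 (L-\e^{-1/2}V_f)(1+\sqrt\e\,Q)=(1+\sqrt\e\,Q)(L-\e^{-1/2}\check V_f)+R .
\end{equation}
Consequently, if $\|\check U_f(t,t')\|_{X\to X}\lesssim e^{\alpha(t-t')}$ for
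$0\le t'\le t\le T_a$, the same is true of $U_f$.
\end{lemm}

\begin{proof}
With the convention $0/0=0$, let
\[
 q^+(\xi)=\sum_{j,l}\frac{\Pi_j(\xi+k)(B_+-c^+)\Pi_l(\xi)}{i\Phi_{jl}(\xi)},\qquad
 q^-(\xi)=-\sum_{j,l}\frac{\Pi_l(\xi)(B_--c^-)\Pi_j(\xi+k)}{i\Phi_{jl}(\xi)} .
\]
These functions are bounded, by Assumption \ref{a3}(ii) and \eqref{cpm}.
By \eqref{shift},
\[
 \e[L,e^{i\theta}q^+(\e D)]=e^{i\theta}(B_+-c^+(\e D)),\qquad
 \e[L,q^-(\e D)e^{-i\theta}]=(B_--c^-(\e D))e^{-i\theta}.
\]
Moreover $[L,f]$ is the multiplication by $\partial_tf+\sum A_j\partial_{x_j}f$.
Hence $Q=fe^{i\theta}q^+(\e D)+\bar fq^-(\e D)e^{-i\theta}$ satisfies
\[
 [L,Q]=\e^{-1}(V_f-\check V_f)+Q',\qquad
 Q'=[L,f]e^{i\theta}q^+(\e D)+[L,\bar f]q^-(\e D)e^{-i\theta}.
\]
This gives \eqref{conj}, with $R=\sqrt\e\,Q'+Q\check V_f-V_fQ$. Thus
$1+\sqrt\e\,Q$ conjugates $L-\e^{-1/2}V_f$ to
$L-\e^{-1/2}\check V_f+(1+\sqrt\e\,Q)^{-1}R$, and the last term is uniformly
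bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}: instability}

For $z\in\C$, we introduce the $2N\times2N$ matrices
\[
 M_z(\xi)=\begin{pmatrix}0&zb^+(\xi)\\ \bar zb^-(\xi)&0\end{pmatrix},\qquad
 \JJ=\begin{pmatrix}\Id&0\\0&-\Id\end{pmatrix}.
\]
We have $\JJ M_z\JJ=-M_z$, so the spectrum of $M_z$ is symmetric about $0$.
Also, $M_z$ is similar to $|z|M_1$. If a matrix $P$ has rank at most one, then
$PP'P=\tr(PP')P$ for every $P'$. Hence, near $\RR$,
\begin{equation}\label{cube}
 M_1^3=\Gamma M_1,\qquad\tr M_1^2=2\Gamma .
\end{equation}
It follows that $\gamma$ is the largest real part of an eigenvalue of
$M_1(\xi)$, for $\xi\in\RR$. This is our only use of the rank condition in the
unstable case. By hypothesis, $\gamma_a>0$.

\subsubsection{Upper bound for constant amplitudes}

\begin{lemm}\label{mat}
Let $0\le\alpha<\alpha'$. Let $M$ range over a bounded set of matrices such that
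$\JJ M\JJ=-M$ and all eigenvalues of $M$ have real part in $[-\alpha,\alpha]$.
Then
\[
 |e^{\tau(M+i\mu\JJ)}|\le Ce^{\alpha'\tau}\qquad(\tau\ge0,\ \mu\in\R),
\]
with $C$ independent of $M$, $\mu$ and $\tau$.
\end{lemm}

\begin{proof}
Unitary triangularization gives
$|e^{\sigma M}|\le C(1+|\sigma|)^{2N}e^{\alpha|\sigma|}$ for $\sigma\in\R$.
Therefore
\[
 |y|_*^2=\int_\R e^{-2\alpha'|\sigma|}\,|e^{\sigma M}y|^2\,d\sigma
\]
defines a Hermitian norm, equivalent to $|y|$ uniformly in $M$. A translation in
$\sigma$ gives $|e^{\tau M}y|_*\le e^{\alpha'\tau}|y|_*$, so that
$\re(My,y)_*\le\alpha'|y|_*^2$. The reflection $\sigma\to-\sigma$ gives
$|\JJ y|_*=|y|_*$. An isometric involution is self-adjoint, so that
$\re(i\mu\JJ y,y)_*=0$. Along solutions of $y'=(M+i\mu\JJ)y$ we thus have
$(|y|_*^2)'\le2\alpha'|y|_*^2$.
\end{proof}

\begin{prop}\label{lin}
Let $\gamma^+>\gamma_a$. Uniformly for constants $z$ with $|z|\le|a|_{L^\infty}$,
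\[
 \|U_z(t,t')\|_{\W\to\W}\lesssim e^{\gamma^+(t-t')/\sqrt\e},\qquad0\le t'\le t\le T_a .
\]
\end{prop}

\begin{proof}
The sets $\RR^h$ are compact for small $h$ and decrease to $\RR$. So we can fix
$h>0$ and $\alpha<\gamma^+$ such that the eigenvalues of $M_z(\xi)$ have real
part at most $\alpha$, for $\xi\in\RR^h$ and $|z|\le|a|_{L^\infty}$. We take
$c^\pm={\bf1}_{\RR^h}b^\pm$, which satisfy \eqref{cpm}. By Lemma \ref{nf}, it
suffices to bound $\check U_z$.

Let $Lw=\e^{-1/2}\check V_zw$. For $j\ge3$, the component $\Pi_j(\e D)w$ evolves
freely. By \eqref{shift}, the pair $Y=(e^{-i\theta}\Pi_1(\e D)w,\ \Pi_2(\e D)w)$
solves
\[
 \partial_tY=\e^{-1/2}\big({\bf1}_{\RR^h}M_z+i\mu\JJ+i\nu\big)(\e D)\,Y,
\]
with the real scalar functions $\mu=-\Phi/(2\sqrt\e)$ and
$\nu=\mu-\lambda_2/\sqrt\e$. The propagator of this system is a Fourier
multiplier. Lemma \ref{mat} bounds its symbol by $Ce^{\gamma^+(t-t')/\sqrt\e}$.
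\end{proof}

\subsubsection{A growing wave}

Choose $x_0$ such that $z_0=a(x_0)$ has modulus $|a|_{L^\infty}$. Choose
$\xi_0\in\RR$ and a unit vector $(p_1,p_2)\in\C^{2N}$ which is an eigenvector of
$M_{z_0}(\xi_0)$, for an eigenvalue $\sigma$ with $\re\sigma=\gamma_a$. As
$\sigma\ne0$, we have $p_1=\Pi_1(\xi_0+k)p_1$ and $p_2=\Pi_2(\xi_0)p_2$. Let
\[
 \Psi(t,x)=e^{\sigma t/\sqrt\e}\,e^{i(\xi_0\cdot x-\lambda_2(\xi_0)t)/\e}\,
 (e^{i\theta}p_1+p_2).
\]
Then $L\Psi=\e^{-1/2}\sigma\Psi$, because $\Phi(\xi_0)=0$. With $c^\pm$ as in
the last proof, $\check V_{z_0}\Psi=\sigma\Psi$. Let $\chi_0=\chi(\cdot-x_0)$.
By \eqref{conj},
\[
 (L-\e^{-1/2}V_{z_0})\big(\chi_0(1+\sqrt\e\,Q)\Psi\big)
 =\chi_0R\Psi+[L,\chi_0](1+\sqrt\e\,Q)\Psi,
\]
and the right-hand side is $O(e^{\gamma_at/\sqrt\e})$ in $\W$. Duhamel's formula
and Proposition \ref{lin} give, for every $\gamma^+>\gamma_a$,
\begin{equation}\label{wave}
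 \big\|U_{z_0}(t,0)(\chi_0\Psi(0))-\chi_0\Psi(t)\big\|_\W
 \lesssim\sqrt\e\,e^{\gamma^+t/\sqrt\e}.
\end{equation}
Our initial perturbation is
\[
 \phi_\e=\chi_0\re(\zeta_\e\Psi(0,\cdot)),\qquad\zeta_\e\in\{\pm1,\pm i\}.
\]
It is bounded in $\W$ and in each $H^s_\e$. The factor $\zeta_\e$ is chosen in
\S\ref{end}, and the estimates before that do not depend on it.

\subsubsection{Existence over logarithmic times}

Fix $K$ and $T$ as in the theorem, and $0<\beta<1/2$. Let
$t_\e=T\sqrt\e|\ln\e|$. We take $\gamma^+>\gamma_a$ so close to $\gamma_a$ that
\begin{equation}\label{kappa}
 (\gamma^+-\gamma_a)T<\kappa:=\min(\beta/2,\ K-\gamma^+T).
\end{equation}
Given $y\in\R^d$, we freeze the amplitude away from $y$ by setting
\[
 z=a(y),\qquad g_y(t,x)=z+\chi\Big(\frac{x-y}{\e^\beta}\Big)\big(g(t,x)-z\big).
\]
All the estimates that follow are uniform in $y$. We claim that
\begin{equation}\label{freeze}
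 \|g_y(t)-z\|_\W\lesssim\e^{\beta/2},\qquad0\le t\le t_\e .
\end{equation}
Indeed, $\|g(t)-a\|_\W\lesssim t$, and
$a(x)-z=\int(e^{i(x-y)\cdot\eta}-1)e^{iy\cdot\eta}\hat a(\eta)\,d\eta$. By a
translation and a dilation,
\[
 \Big\|\chi\Big(\frac{x-y}{\e^\beta}\Big)(e^{i(x-y)\cdot\eta}-1)\Big\|_\W
 =|\hat\chi(\cdot-\e^\beta\eta)-\hat\chi|_{L^1}\lesssim\min(1,\e^\beta|\eta|).
\]
So \eqref{freeze} follows from \eqref{holder}.

Let $v_y$ solve \eqref{pert}, with $g_y$ in place of $g$, and with datum
$\e^K\phi_\e$. By Picard iteration, $v_y$ exists in $\W$ as long as its norm
stays bounded. Duhamel's formula reads
\begin{equation}\label{duh}
 v_y(t)=\e^KU_z(t,0)\phi_\e+Z_y(t)+E_y(t),
\end{equation}
where
\begin{align*}
 Z_y(t)&=-\e^{K_a}\int_0^tU_z(t,t')r_a\,dt',\\
 E_y(t)&=\frac1{\sqrt\e}\int_0^tU_z(t,t')
 \big(V_{g_y-z}v_y+\sqrt\e\,B(v_a)v_y+B(v_y,v_y)\big)\,dt' .
\end{align*}
By Proposition \ref{lin} and $K_a+1/2\ge K$, the first two terms in \eqref{duh}
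are $O(\e^Ke^{\gamma^+t/\sqrt\e})$ in $\W$. Let
\[
 m(t)=\max_{0\le t'\le t}\e^{-K}e^{-\gamma^+t'/\sqrt\e}\|v_y(t')\|_\W .
\]
For $t\le t_\e$ we have $\e^Ke^{\gamma^+t/\sqrt\e}\le\e^\kappa$. With
\eqref{freeze}, this gives
\begin{equation}\label{err}
 \|E_y(t)\|_\W\lesssim\e^\kappa|\ln\e|\,\big(m(t)+m(t)^2\big)\,\e^Ke^{\gamma^+t/\sqrt\e}.
\end{equation}
Thus $m\le C+o(1)(m+m^2)$, with $m(0)\le C$. By continuity, $v_y$ exists on
$[0,t_\e]$ and $m\le2C$ there.

On $\ball(y,2\e^\beta)$ we have $g_y=g$, so that $\dot u$ and $v_y$ solve the
same equation with the same datum. Since $c_0t_\e<\e^\beta$, finite speed of
propagation, applied to $\dot u-v_y$, gives
\begin{equation}\label{agree}
 \dot u(t)=v_y(t)\quad\text{on }\ball(y,\e^\beta),
\end{equation}
for all $t\le t_\e$ less than the lifespan of $u$. As $y$ is arbitrary,
\begin{equation}\label{upper}
 |\dot u(t)|_{L^\infty}\lesssim\e^Ke^{\gamma^+t/\sqrt\e}\le\e^{K-\gamma^+T}.
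\end{equation}
By the continuation principle, $u\in C^0([0,t_\e],H^{s_a})$.

\subsubsection{Endgame: the deviation estimate}\label{end}

We take $y=x_0$ and $t=t_\e$, and let $\Omega=\ball(x_0,\e^\beta)$. The
propagator $U_{z_0}$ commutes with complex conjugation. So \eqref{wave},
\eqref{duh}, \eqref{err} and \eqref{agree} give, uniformly on $\Omega$,
\[
 \dot u=\e^K\re(\zeta_\e\Psi)+Z_{x_0}+O\big(\e^{K-\gamma^+T+\kappa}|\ln\e|\big).
\]
By \eqref{kappa}, the remainder is $o(\e^{K-\gamma_aT})$. Next,
\[
 |\Psi|^2=\e^{-2\gamma_aT}\big(1+2\re(e^{i\theta}p_1,p_2)\big).
\]
If $k\ne0$, the mean of $e^{i\theta}$ over $\Omega$ tends to $0$. If $k=0$, then
$p_1\perp p_2$. In both cases,
$|\Psi|_{L^2(\Omega)}\sim\e^{-\gamma_aT}|\Omega|^{1/2}$.

Call $\zeta\in\{\pm1,\pm i\}$ \emph{good} for $(\e,T,\beta)$ if, at time $t_\e$,
\[
 |\re(\zeta\Psi)|_{L^2(\Omega)}\ge\tfrac12|\Psi|_{L^2(\Omega)}
 \qquad\text{and}\qquad\big(\re(\zeta\Psi),Z_{x_0}\big)_{L^2(\Omega)}\ge0 .
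\]
A good value exists as soon as $t_\e\le T_a$: one of $1$ and $i$ satisfies the
first condition, and a choice of sign gives the second. Neither condition
involves $K$. If $\zeta_\e$ is good, then
\begin{equation}\label{lower}
 |\dot u(t_\e)|_{L^2(\Omega)}\gtrsim\e^{K-\gamma_aT+\beta d/2}.
\end{equation}

It remains to make one choice of $\zeta_\e$ for all parameters. Split $(0,1)$
into sets $I_{T',\beta}$, indexed by the rationals $T'>0$ and $0<\beta<1/2$,
each of which accumulates at $0$. For $\e\in I_{T',\beta}$, let $\zeta_\e$ be
good for $(\e,T',\beta)$, or equal to $1$ if $T'\sqrt\e|\ln\e|>T_a$. Given $K$,
$T$ and $K'>K-\gamma_aT$, pick rationals $T'\le T$ and $\beta$ with
$K-\gamma_aT'+\beta d/2<K'$. Then \eqref{lower}, with $T'$ in place of $T$,
proves \eqref{dev} as $\e\to0$ in $I_{T',\beta}$. \qed

\subsection{Proof of Theorem \ref{main}: stability}

\subsubsection{Symmetrizer}

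Let $O$ be a neighborhood of $\RR$ on which $\re\Gamma<0$ and on which
\eqref{S1} and Assumption \ref{a3}(iii) hold. Let $\psi\in C_c^\infty(O)$ be
real and equal to one near $\RR$. We now take
\[
 \tilde b^+=\frac{\re\Gamma}{\Gamma}\,b^+,\qquad c^+=\psi\tilde b^+,\qquad c^-=\psi b^- .
\]
Then \eqref{cpm} holds. Near $\RR$ this follows from \eqref{S1}, and elsewhere
$|\Phi|$ is bounded from below, by Assumption \ref{a3}(i).

Since $\tr\tilde b^+b^-=\re\Gamma<0$, we see as in \eqref{cube} that, on $O$,
the matrix
\[
 M=|\re\Gamma|^{-1/2}\begin{pmatrix}0&\tilde b^+\\ b^-&0\end{pmatrix}
\]
satisfies $M^3=-M$. So $M$ is diagonalizable with spectrum in $\{0,\pm i\}$, and
$e^{\sigma M}$ is $2\pi$-periodic in $\sigma$. The average
\[
 S=\int_{-\pi}^{\pi}(e^{\sigma M})^*e^{\sigma M}\,d\sigma
\]
is positive definite, smooth in $\xi$, and satisfies $SM+M^*S=0$. The reflection
$\sigma\to-\sigma$ gives $\JJ S\JJ=S$. Hence $S={\rm diag}(S_1,S_2)$, and
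$S_1c^++(c^-)^*S_2=0$.

By a convex combination with $\Id$, we modify $S_1$ and $S_2$ off the support of
$\psi$, so that they are smooth and positive definite on $\R^d$, and equal to
$\Id$ outside a compact set. The symmetrizer is
\[
 \Sigma(\xi)=\Pi_1(\xi)S_1(\xi-k)\Pi_1(\xi)+\Pi_2(\xi)S_2(\xi)\Pi_2(\xi)
 +\sum_{j\ge3}\Pi_j(\xi).
\]
It is smooth, positive definite and equal to $\Id$ for large $\xi$. It commutes
with $H(\xi)$, and
\begin{equation}\label{sym}
 \Sigma(\xi+k)c^+(\xi)+c^-(\xi)^*\Sigma(\xi)=0 .
\end{equation}

\begin{prop}\label{bounded}
The propagator $U_g(t,t')$ is uniformly bounded on $L^2$ and on $H^s_\e$, for
$0\le t'\le t\le T_a$.
\end{prop}

\begin{proof}
Let $f={\bf1}_{\{|\e D|\le1\}}g$. Then $\|g-f\|_{\e,s_a}\lesssim\e^{s_a}$. By
\eqref{sob} and $s_a\ge(d+1)/2$, the operator $\e^{-1/2}V_{g-f}$ is uniformly
bounded on both spaces. So it suffices to bound $U_f$. The functions $f$,
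$\partial_tf$ and, by \eqref{holder}, $\sqrt\e\,\nabla f$ are bounded in $\W$.
They have spectrum in $\{|\e\eta|\le1\}$, and therefore act uniformly boundedly
on both spaces. By Lemma \ref{nf}, it suffices to bound $\check U_f$.

Let $Lw=\e^{-1/2}\check V_fw$. We write $\Sigma$, $\Sigma_k$, $c^\pm$ for
$\Sigma(\e D)$, $\Sigma(\e D+k)$, $c^\pm(\e D)$. Taking the adjoint of the second
term of $\Sigma\check V_f$, and then using \eqref{sym}, we find
\begin{align*}
 \frac{\sqrt\e}2\,\frac d{dt}(\Sigma w,w)_{L^2}
 &=\re\big(e^{i\theta}(\Sigma_kfc^++(c^-)^*f\Sigma)w,\,w\big)_{L^2}\\
 &=\re\big(e^{i\theta}([\Sigma_k,f]c^++[(c^-)^*,f]\Sigma)w,\,w\big)_{L^2}.
\end{align*}
For a Lipschitz function $m$, the commutator $[m(\e D),f]$ has the kernel
$(m(\e\eta)-m(\e\eta'))\hat f(\eta-\eta')$ in Fourier variables. Its norm on
$L^2$ is thus $\lesssim\e\|\nabla f\|_\W\lesssim\sqrt\e$. Gronwall's lemma gives
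the $L^2$ bound.

Let $\Lambda=\max(R_0,|\e D|)^s$. The operator $\check V_f$ and its adjoint
produce only frequencies $\eta$ for which $\e\eta$ lies in a fixed ball. So for
$R_0$ large, $\Lambda\check V_f=R_0^s\check V_f=\check V_f\Lambda$. The $L^2$
bound then applies to $\Lambda w$, and this is the $H^s_\e$ bound.
\end{proof}

\subsubsection{Uniform bounds}

By Proposition \ref{bounded} and \eqref{S2}, the propagator $U$ of
$L-\e^{-1/2}V_g-B(v_a)$ is uniformly bounded on $H^s_\e$. Let
\[
 Z(t)=-\e^{K_a}\int_0^tU(t,t')r_a\,dt',\qquad
 \delta=\e^{K_a}\sup_{[0,T_a]}\|r_a\|_{\e,s},
\]
so that $\|Z\|_{\e,s}\lesssim\delta\lesssim\e^{(d+1)/2}$. Uniformly on $[0,T_a]$,
\begin{equation}\label{small}
 |Z|_{L^\infty}=o(\sqrt\e).
\end{equation}
This follows from \eqref{sob} if $K_a>(d+1)/2$. The case of equality is treated
in \S\ref{endpoint}.

By \eqref{pert}, the difference $w=\dot u-Z$ satisfies
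\[
 w(t)=U(t,0)\dot u(0)+\e^{-1/2}\int_0^tU(t,t')B(\dot u,\dot u)\,dt' .
\]
As long as $\|w\|_{\e,s}\le\e^{(d+1)/2}$, we deduce from \eqref{sob} and
\eqref{small} that
\[
 \e^{-1/2}\|B(\dot u,\dot u)\|_{\e,s}
 \lesssim\big(o(1)+\e^{-(d+1)/2}\|w\|_{\e,s}\big)\big(\delta+\|w\|_{\e,s}\big)
 \lesssim o(1)\delta+\|w\|_{\e,s}.
\]
Gronwall's lemma gives $\|w\|_{\e,s}\le C\|\dot u(0)\|_{\e,s}+o(1)\delta$. This is
at most $\frac12\e^{(d+1)/2}$ if $c$ and $\e$ are small. By continuity and the
continuation principle, the bound holds up to $T_a$, and \eqref{stab} follows.

\subsubsection{The endpoint $K_a=(d+1)/2$}\label{endpoint}

It remains to prove \eqref{small} in this one case. We show that $Z$ does not
concentrate at scale $\e$: uniformly in $y$, $t$ and $t'$,
\begin{equation}\label{noconc}
 |U(t,t')r_a(t')|_{L^2(\ball(y,\e))}=o(1).
\end{equation}
This suffices, since Sobolev embedding and interpolation give
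$|Z(y)|\lesssim\e^{-d/2}|Z|_{L^2(\ball(y,\e))}^\vartheta\|Z\|_{\e,s}^{1-\vartheta}$
for some $\vartheta\in(0,1)$.

Fix $\ell\in\R^d$ with $|\ell|\ge2$ and $k\cdot\ell\in2\pi\Z$. The translation
$\mathcal Tw=w(\cdot+\e\ell)$ commutes with $L$ and with $e^{i\theta}$. We have
$|\mathcal Tg-g|_{L^\infty}=o(\sqrt\e)$ uniformly in $t$, by \eqref{holder}, the
density of $C_c^\infty$ in $H^{s_a}$, and the compactness of $g([0,T_a])$.
Duhamel's formula and Proposition \ref{bounded} then give
\[
 \varpi:=\e+\sup_{t'\le t}\|[\mathcal T,U_g(t,t')]\|_{L^2\to L^2}\longrightarrow0 .
\]
By finite speed, we may replace $r_a$ in \eqref{noconc} by $\chi_yr_a$, where
$\chi_y=\chi((\cdot-y)/(1+c_0T_a))$. Expand $U$ in powers of $B(v_a)$ by
iterating Duhamel's formula, and write $v_a$ and $r_a$ as Fourier integrals. As
they are bounded in $\W$, the term of order $n$ is a superposition, of total
mass at most $C^{n+1}/n!$, of functions
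\[
 F=U_g(t,t_n)e^{ix\cdot\eta_n}P_n\cdots U_g(t_2,t_1)e^{ix\cdot\eta_1}P_1
 U_g(t_1,t')\big(e^{ix\cdot\eta_0}\chi_yp\big),
\]
with constant matrices $|P_j|\le1$ and a constant vector $|p|\le1$. We have
$|F|_{L^2}\le C^{n+1}$. Moving $\mathcal T$ through the factors, we also find
$|\mathcal TF-\alpha F|_{L^2}\le C^{n+1}\varpi$, for a constant $\alpha$ of
modulus one. The balls $\ball(y+j\e\ell,\e)$, $0\le j<m$, are disjoint, so the
norm of $F$ on one of them is at most $C^{n+1}m^{-1/2}$. Translating back,
\[
 |F|_{L^2(\ball(y,\e))}\le C^{n+1}(m^{-1/2}+m\varpi).
\]
We take $m\sim\varpi^{-1/2}$ and sum over $n$. This proves \eqref{noconc}. \qed

\appendix
\section{On the hypotheses}

The following examples justify the comments of \S\ref{comments}. They are not
used in the proof.

\subsection{On Assumption \ref{a3}(i) and condition \eqref{S1}}\label{app1}

Let $d=1$ and $k=0$. For $(p,w)\in\C\times\C^3\simeq\R^8$, consider
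\[
 \partial_tp+\frac{i\omega}\e p=0,\qquad
 \partial_tw+\frac i\e\mathsf h(\e D)w=\frac1{\sqrt\e}\,pE\bar w,\qquad
 \mathsf h(\xi)=\begin{pmatrix}3&\xi-1&3\delta\\ \xi-1&-1/3&-\delta\\3\delta&-\delta&0\end{pmatrix},
\]
where $\delta>0$ is small and fixed, and $\omega=O(\delta^2)$ and the matrix $E$
are chosen below. This system has the form \eqref{eq}. We take for $u_a$ the
exact solution $p=\sqrt2\,g(x)e^{-i\omega t/\e}$, $w=0$, with $g\in C_c^\infty$
equal to one on a long interval.

In the coordinates $(p,\bar p,w,\bar w)$, we have
$H(\xi)={\rm diag}(\omega,-\omega,\mathsf h(\xi),-\mathsf h(-\xi))$. The
eigenvalues $\mu_0,\mu_\pm$ of $\mathsf h$ are within $O(\delta)$ of $0$ and
$\frac43\pm(\frac{25}9+(\xi-1)^2)^{1/2}$. They are simple, as are those of
$\partial_\xi\mathsf h$. So Assumption \ref{a1} holds, together with the symbol
bounds required in \cite{LT}. Non-zero interaction coefficients occur only for
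the phases $\mu_i(\xi)+\mu_j(-\xi)-\omega$. All of these are bounded away from
zero, except
\[
 \Phi(\xi)=\mu_0(\xi)+\mu_0(-\xi)-\omega .
\]
Thus Assumption \ref{a3}(ii) and (iii) hold.

Let $X(\xi)=(X_1,X_2,1)$ be an eigenvector for $\mu_0$. Define the linear form
$l(X)=-(3X_1+X_2)/(6\delta)$, and write $l(\xi)$ for $l(X(\xi))$. Solving the
first two rows of the eigenvalue equation for $(X_1,X_2)$, we see that
$\mu_0/\delta^2$ and $l$ are analytic in $\delta$ near $0$ and in
$\xi\in\R\cup\{\infty\}$, and vanish at $\xi=\infty$. At $\delta=0$,
\[
 \frac{\Phi+\omega}{\delta^2}=\frac{12(\xi^2-2)}{\xi^4+4},\qquad
 l(\xi)-l(-\xi)=\frac{4\xi}{\xi^4+4},\qquad
 l(\xi)+l(-\xi)=\frac{2(\xi^2+2)}{\xi^4+4}.
\]
We make two choices of $\omega$. In both, $\RR=\{\pm\xi_0\}$.
\begin{itemize}
\item[(a)] $\omega=0$. Then $\xi_0^2\approx2$, the zeros of $\Phi$ are simple,
and $\Phi$ is of exact order $\xi^{-2}$ at infinity.
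\item[(b)] $\omega=\max_\xi(\mu_0(\xi)+\mu_0(-\xi))$. Then
$\xi_0^2\approx2+2\sqrt2$, the zeros of $\Phi$ are double, and
$\Phi\to-\omega\ne0$ at infinity.
\end{itemize}
Let $l_0=l(\xi_0)+l(-\xi_0)\ne0$, and define $E$ by
\[
 X^TEY=l(X)Y_3-X_3l(Y)+i\big(l(X)Y_3+X_3l(Y)-l_0X_3Y_3\big).
\]
With $n(\xi)=X(\xi)^TEX(-\xi)$, the function $\Gamma$ equals
$n(\xi)\overline{n(-\xi)}=-n(\xi)^2$, up to a positive factor which is bounded
above and below. Here
\[
 n(\xi)=l(\xi)-l(-\xi)+i\big(l(\xi)+l(-\xi)-l_0\big).
\]
Hence $\Gamma<0$ on $\RR$. In case (a), condition \eqref{S1} holds, no $\RR^h$
is bounded, and $\Gamma$ has a positive limit at infinity. In case (b),
Assumption \ref{a3}(i) holds, but $\im\Gamma$ has a simple zero at $\xi_0$, so
that \eqref{S1} fails.

We perturb $w$ only, so that the equation is linear. Where $g=1$, the pair
$(e^{i\omega t/\e}w,\bar w)$ solves a system with constant coefficients. Consider
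its plane waves of frequency $\xi/\e$, with $\xi=\e^{-1/2}$ in case (a) and
$\xi=\xi_0+\e^{1/4}$ in case (b). Then $\Phi(\xi)=O(\sqrt\e)$, and the two
resonant eigenvalues are uniformly separated from the other four. First-order
perturbation theory \cite[Chapter II]{K} gives a wave with growth rate
\[
 \e^{-1/2}\re\big(\Gamma(\xi)-\Phi(\xi)^2/(4\e)\big)^{1/2}+O(1).
\]
This is $\gtrsim\e^{-1/2}$ in case (a), and $\gtrsim\e^{-1/4}$ in case (b). Take
its real or imaginary part, cut it off far from the origin, and multiply it by
any large power of $\e$. By finite speed, the resulting solution violates
\eqref{stab}.

\subsection{On condition \eqref{S2} and the constant $c$}

In case (b), replace $E$ by its real part. Then $\Gamma$ is real, and all the
hypotheses of the stable case hold. We append decoupled scalar equations, which
create no new non-zero interaction coefficient.

First append $\partial_tn=\e^{-1/2}n^2$, with $n=0$ in $u_a$. The datum
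$n(0)=A\sqrt\e\,\chi(x/\e)$ has norm $CA\e^{(d+1)/2}$ in $H^s_\e$, and the
solution blows up at $t=1/A$. So $c$ cannot be arbitrary.

Next append instead $\partial_tn_1=0$ and $\partial_tn_2=\e^{-1/2}n_1n_2$. In
$u_a$, take $n_1=\sqrt\e\,\chi(x/\varrho)$ and $n_2=0$, where
$\varrho=\e^{s_a/(s_a-d/2)}\ll\e$. Assumption \ref{a2} still holds, with $r_a=0$.
The datum $n_2(0)=\e^{K-d/2}\chi(x/\e)$ has norm $C\e^K$ in $H^s_\e$. For fixed
$t>0$,
\[
 \|n_2(t)-n_2(0)\|_{\e,s}=\e^{K-d/2}\|e^{t\chi(x/\varrho)}-1\|_{\e,s}
 \gtrsim\e^K(\e/\varrho)^{s-d/2}.
\]
So \eqref{stab} fails without \eqref{S2}.

\end{document}
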